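\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vbeta}{{\boldsymbol\beta}}
\newcommand{\vgamma}{{\boldsymbol\gamma}}
\newcommand{\vlambda}{{\boldsymbol\lambda}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Vertex Ratios Suffice: A Short Proof of the Weitz-Type FPTAS
for the Lee--Yang Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Shao and Shi that the
ferromagnetic Ising model has a Weitz-type FPTAS on bounded-degree graphs for every
complex field off the unit circle. Their proof introduces edge-deletion ratios and
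bounds them with Montel's theorem. We show that ordinary vertex ratios suffice.
If the telescoping product pins every vertex to $-$, then each ratio in it is
bounded by $1$ on the unit disk, and hence so are its Taylor coefficients.
We obtain the bound, and the Lee--Yang theorem with it, from a four-term algebraic
identity. The only outside result used for the FPTAS is Cauchy's estimate.

The same lemmas also give the strong spatial mixing theorems of Shao and Shi for
edge-deletion ratios and for the random cluster model, with explicit constants.
\end{abstract}

\section{Introduction}

A deterministic algorithm for a partition function $Z$ is a \emph{fully
polynomial-time approximation scheme} (FPTAS) if it achieves relative error $\eps$
in time polynomial in $1/\eps$ and the size of the instance. Two methods account
for many such algorithms. Barvinok's method~\cite{Bar16} truncates the Taylor series
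of $\log Z$ in a zero-free region, and Patel and Regts~\cite{PR17} showed how to find
the coefficients by counting connected subgraphs. Weitz's method~\cite{Wei06} (see
also~\cite{BG08}) factors $Z$ into ratios and evaluates each of them on a
\emph{self-avoiding walk} (SAW) tree cut at logarithmic depth. The cut is normally
justified by \emph{strong spatial mixing} (SSM), the exponential decay of the
influence of distant spins under arbitrary pinnings.

For the ferromagnetic Ising model with edge activity $\beta>1$ and field $\lambda$,
the Lee--Yang theorem~\cite{LY52} says that $Z\neq0$ whenever $|\lambda|\neq1$.
Liu, Sinclair and Srivastava~\cite{LSS19} turned this into an FPTAS on
bounded-degree graphs by extending the subgraph-counting machinery. SSM fails in
part of this region (see the discussion in~\cite{SS25}), so Weitz's analysis is not
available. Shao and Shi~\cite{SS25} nevertheless found a \emph{Weitz-type} FPTAS,
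that is, one that approximates each factor of a telescoping product on a SAW tree
of logarithmic depth.

Their factors are the edge-deletion ratios $Z_{G-e}/Z_G$, which they replace by
Taylor polynomials in $\lambda$. To control the error, they apply the Lee--Yang
theorem to $G$, to $G-e$ and to a contracted graph, conclude that the ratios omit
$0$ and $1$, and invoke Montel's theorem for an upper and a lower bound. To compute
the coefficients, they express each edge ratio through three pinned vertex ratios
and call on Weitz's tree reduction. They regard the passage from vertices to edges
as essential, since accurate Taylor approximations of vertex marginals would imply
SSM. This leaves a question: \emph{does a Weitz-type FPTAS really need a new kind
of ratio?} We show that it does not.

\subsection*{Our contributions}

We give a new proof of the main theorem of~\cite{SS25}.

\begin{theorem}\label{thm:main}
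Fix $\beta>1$ and $\lambda\in\C$ with $|\lambda|\neq1$. There is a deterministic
Weitz-type algorithm that, given $\eps\in(0,1)$ and a graph $G$ with $m$ edges and
maximum degree $\Delta\ge2$, computes $\hat Z$ with
$|\hat Z-Z_G(\beta,\lambda)|\le\eps\,|Z_G(\beta,\lambda)|$ in time
$(m/\eps)^{O(\log\Delta)}$. Its analysis does not use SSM.
\end{theorem}

The point is that the implication from Taylor approximation to SSM needs the
approximation to hold under \emph{arbitrary} pinnings, whereas a telescoping product
needs only one pinning of our choice. For $|\lambda|<1$ we pin every vertex to $-$.
This amounts to setting its field to $0$, which keeps all fields in the unit disk,
and there the vertex ratio $Z^+/Z^-$ has modulus less than $1$. Its Taylor tail is
therefore dominated by a geometric series. Pinnings to $+$ do occur inside the SAW
tree, but the tree serves only to compute coefficients, so nothing has to be
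estimated there.

The whole proof is in Section~\ref{sec:alg}. It needs no edge ratios, no
contraction and no normal families, and it cites neither the Lee--Yang theorem nor
the SAW-tree theorem. It allows non-uniform parameters, and it gives an explicit
truncation depth that does not depend on $\beta$ (Theorem~\ref{thm:fptas}); the
depth in~\cite{SS25} involves constants supplied by Montel's theorem.

As a by-product we recover the edge-type SSM theorems of~\cite{SS25} for the Ising
and random cluster models, without the divisibility relation and the bijection used
there.

\begin{theorem}[Informal]\label{thm:ssm-informal}
Suppose that all fields have modulus at most $\rho<1$. On any graph, altering edges
at distance at least $D$ from an edge $e$ changes $Z_{G-e}/Z_G$ by at most
$32\rho^{D+1}/(1-\rho)^3$. For fields in $[0,\rho]$, the same bound holds for the
marginal of $e$ in the random cluster model.
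\end{theorem}

The results of~\cite{SS25} on other models are not considered here.

\medskip
Several ingredients are known. Telescoping over vertices and the recursion of
Lemma~\ref{lem:rec} are due to Weitz~\cite{Wei06}. Bencs and Regts~\cite{BR25} ran
Weitz's hard-core recursion on truncated power series to expand $\log Z$. Truncating
the series of each ratio separately is the idea of~\cite{SS25}, and Yin and
Zhang~\cite{YZ26} have since used series for vertex-deletion ratios at high
temperature. The inequality in Lemma~\ref{lem:bound} is a classical form of the
Lee--Yang theorem; compare the proof of Theorem~3 in Ruelle~\cite{Rue10}. Our
derivation of it is in the spirit of the positivity arguments of Heilmann and
Lieb~\cite{HL72}, Newman~\cite{New74} and Dunlop~\cite{Dun77}. Deducing spatial
mixing from a uniform bound and the locality of Taylor coefficients follows
Regts~\cite{Reg23} and Shao and Ye~\cite{SY24}. The latter also treat all-minus
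boundary conditions, for $|\lambda|<1/\beta$. What we add is the observation that
the classical inequality already controls every factor of Weitz's product on the
whole disk, and the resulting proofs.

\subsection*{Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:alg} proves
Theorem~\ref{thm:main}. Section~\ref{sec:ssm}, which is not needed for the
algorithm, proves the precise form of Theorem~\ref{thm:ssm-informal}.

\section{Preliminaries}\label{sec:pre}

\subsection{Ising model}

Let $G=(V,E)$ be a finite simple graph with edge activities
$\vbeta\in[1,\infty)^E$, and write $\D$ for the open unit disk. We identify the
spins $\pm$ with $\pm1$. For a vector of fields $x\in\C^V$, put
\[
  Z_G(x)=\sum_{\sigma\in\{\pm1\}^V}\ \prod_{uv\in E:\,\sigma_u=\sigma_v}\beta_{uv}
  \prod_{v\in V:\,\sigma_v=+1}x_v .
\]
The graph with no vertices has $Z=1$. When all activities equal $\beta$ and all
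fields equal $\lambda$, we write $Z_G(\beta,\lambda)$. Let $Z^{\pm}_{G,v}(x)$ be the
part of the sum with $\sigma_v=\pm1$, and define the \emph{vertex ratio}
$R_{G,v}=Z^+_{G,v}/Z^-_{G,v}$. We repeatedly use the following fact:
\begin{equation}\label{eq:scale}
  \text{multiplying $x_v$ by $s$ turns $Z_G(x)$ into }\
  Z^-_{G,v}(x)+s\,Z^+_{G,v}(x).
\end{equation}
In particular, setting $x_v=0$ pins $v$ to $-$.

\subsection{Truncated power series}

For every $x\in\C^V$, the polynomials $Z_G(zx)$ and $Z^-_{G,v}(zx)$ in $z$ have
constant term $\prod_e\beta_e>0$, while $Z^+_{G,v}(zx)$ has constant term $0$. Hence
$R_{G,v}(zx)$ is a formal power series in $z$ without constant term, however large
the fields are.

We write $f^{[k]}$ for the truncation of a series $f$ to degree $k$. As
in~\cite{SS25}, time is the number of arithmetic operations over $\C$. The schoolbook
methods multiply or divide two series up to degree $k$ in time $O(k^2)$, provided
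that the divisor has a nonzero constant term.

\section{Weitz-type algorithm via vertex ratios}\label{sec:alg}

Let $\vlambda\in\D^V$, and order the vertices as $v_1,\dots,v_n$. Obtain
$\vlambda^{\le i}$ from $\vlambda$ by setting the fields of $v_{i+1},\dots,v_n$ to
$0$, and let $f_i(z)=R_{G,v_i}(z\vlambda^{\le i})$. By~\eqref{eq:scale},
$Z^-_{G,v_i}(\vlambda^{\le i})=Z_G(\vlambda^{\le i-1})$, and this is nonzero by
Lemma~\ref{lem:bound} below. Thus
\begin{equation}\label{eq:tel}
  Z_G(\vlambda)
  =Z_G(0)\prod_{i=1}^n\frac{Z_G(\vlambda^{\le i})}{Z_G(\vlambda^{\le i-1})}
  =\prod_{e\in E}\beta_e\ \prod_{i=1}^n\bigl(1+f_i(1)\bigr).
\end{equation}
The algorithm replaces each $f_i$ by $f_i^{[k]}$ and outputs
\begin{equation}\label{eq:out}
  \hat Z=\prod_{e\in E}\beta_e\ \prod_{i=1}^n\bigl(1+f_i^{[k]}(1)\bigr).
\end{equation}

\subsection{Vertex ratios are bounded}

\begin{lemma}\label{lem:bound}
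If $x\in\D^V$ and $v\in V$, then $|Z^+_{G,v}(x)|<|Z^-_{G,v}(x)|$. Consequently
$Z_G(x)\neq0$ and $|R_{G,v}(x)|\le|x_v|$.
\end{lemma}

\begin{proof}
Let $x^v$ denote $x$ with the sign of $x_v$ reversed, and let $x^{uv}=(x^u)^v$.
By~\eqref{eq:scale},
\[
  Q_{G,v}(x):=|Z^-_{G,v}(x)|^2-|Z^+_{G,v}(x)|^2
  =\operatorname{Re}\bigl(Z_G(x^v)\,\overline{Z_G(x)}\bigr).
\]
We show by induction on $|V|+|E|$ that $Q_{G,v}>0$ on $\D^V$, which in particular
forces $Z_G\ne0$ there.

If $v$ is isolated, then $Q_{G,v}(x)=(1-|x_v|^2)\,|Z_{G-v}(x)|^2$. This is positive,
because $G-v$ either has no vertices or is covered by the induction hypothesis.

Otherwise take an edge $e=uv$ and let $H=G-e$. The edge $e$ has weight
$a+b\,\sigma_u\sigma_v$, where $a=(\beta_e+1)/2>0$ and $b=(\beta_e-1)/2\ge0$.
Reversing the signs of both $x_u$ and $x_v$ multiplies the weight of $\sigma$ by
$\sigma_u\sigma_v$. Therefore
\[
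  Z_G(x)=aZ_H(x)+bZ_H(x^{uv}),\qquad Z_G(x^v)=aZ_H(x^v)+bZ_H(x^u).
\]
On expanding $Z_G(x^v)\overline{Z_G(x)}$, each of the four terms pairs two field
vectors that differ by a single sign. Taking real parts gives
\[
  Q_{G,v}(x)=a^2Q_{H,v}(x)+ab\,Q_{H,u}(x)+ab\,Q_{H,u}(x^v)+b^2Q_{H,v}(x^u)>0 .
\]

Finally, $R_{G,v}(x)=c\,x_v$ with $c$ independent of $x_v$. Since $|c\,x_v|<1$ for
all $x_v\in\D$, we have $|c|\le1$.
\end{proof}

\subsection{Computing the truncated series on the SAW tree}

Let $u_1,\dots,u_d$ be the neighbors of $v$, and write $\beta_j=\beta_{vu_j}$. Given
$x\in\C^V$, define fields $x^{(i)}$ on $G-v$ by multiplying $x_{u_j}$ by $\beta_j$
for $j<i$ and dividing it by $\beta_j$ for $j>i$. All other fields, including that
of $u_i$, are unchanged.

\begin{lemma}[Weitz's recursion]\label{lem:rec}
For every $x\in\C^V$, as formal power series,
\begin{equation}\label{eq:rec}
  R_{G,v}(zx)=z\,x_v\prod_{i=1}^d\frac{\beta_iR_i+1}{R_i+\beta_i},
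  \qquad\text{where } R_i=R_{G-v,u_i}(zx^{(i)}).
\end{equation}
If $G$ has maximum degree at most $\Delta\ge2$, this computes $R_{G,v}(zx)^{[k]}$ in
time $O(k^2\Delta^k)$ for $k\ge1$.
\end{lemma}

\begin{proof}
For $0\le i\le d$, let $Y_i$ be the partition function of $G-v$ with fields $zx$,
except that the field of $u_j$ is multiplied by $\beta_j$ for $j\le i$ and divided
by $\beta_j$ for $j>i$. Fixing the spin of $v$ gives
$Z^+_{G,v}(zx)=z\,x_vY_d$ and $Z^-_{G,v}(zx)=\beta_1\cdots\beta_d\,Y_0$, so
\[
  R_{G,v}(zx)=z\,x_v\prod_{i=1}^d\frac{Y_i}{\beta_iY_{i-1}} .
\]
Apply~\eqref{eq:scale} to $G-v$ with fields $zx^{(i)}$ at the vertex $u_i$. The
values $s=\beta_i$ and $s=1/\beta_i$ yield $Y_i$ and $Y_{i-1}$, so the $i$th factor
is $(1+\beta_iR_i)/(\beta_i+R_i)$. All denominators have positive constant term.
This proves~\eqref{eq:rec}.

Because of the leading factor $z$, the truncation of~\eqref{eq:rec} to degree $k$
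needs each $R_i$ only to degree $k-1$, and the truncation to degree $0$ is $0$. Each
call deletes the current vertex and moves to a neighbor, so the calls form the tree
of self-avoiding walks from $v$, cut at depth $k$. Above depth $k$ there are at most
$1+\Delta+\dots+\Delta^{k-1}\le2\Delta^{k-1}$ calls. Each of them performs
$O(\Delta)$ operations on series and $O(\Delta)$ updates to a shared copy of the
graph and the fields, which it undoes on return. The total is $O(k^2\Delta^k)$.
\end{proof}

The factors $\beta_j^{\pm1}$ in $x^{(i)}$ stand for the pinned leaves of Weitz's
tree. They can push fields out of $\D$. This is harmless, since
Lemma~\ref{lem:rec} is purely algebraic and Lemma~\ref{lem:bound} is applied only at
the root.

\subsection{Error and running time}

\begin{theorem}\label{thm:fptas}
Let $G$ have $n\ge1$ vertices and maximum degree at most $\Delta\ge2$. Let
$\vbeta\in[1,\infty)^E$, let $\rho,\eps\in(0,1)$, and suppose that
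$|\lambda_v|\le\rho$ for all $v$. For
\[
  k=\left\lceil\frac{\log\bigl(2n/(\eps(1-\rho)^2)\bigr)}{\log(1/\rho)}\right\rceil,
\]
the number $\hat Z$ in~\eqref{eq:out} satisfies
$|\hat Z-Z_G(\vlambda)|\le\eps|Z_G(\vlambda)|$ and can be computed in time
$O(nk^2\Delta^k)$.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:rec}. By Lemma~\ref{lem:bound}, each
$f_i$ is analytic and bounded by $1$ on $|z|<1/\rho$, and $|f_i(1)|\le\rho$. By
Cauchy's estimate, the coefficient of $z^j$ in $f_i$ has modulus at most $\rho^j$.
Hence
\[
  \left|\frac{1+f_i^{[k]}(1)}{1+f_i(1)}-1\right|
  \le\frac1{1-\rho}\sum_{j>k}\rho^j=\frac{\rho^{k+1}}{(1-\rho)^2}\le\frac{\eps}{2n}.
\]
Comparing~\eqref{eq:tel} with~\eqref{eq:out}, we get
$|\hat Z/Z_G(\vlambda)-1|\le(1+\eps/(2n))^n-1\le e^{\eps/2}-1\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing all spins shows that $Z_G(\beta,\lambda)=\lambda^nZ_G(\beta,1/\lambda)$ for
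$\lambda\ne0$, so we may assume $|\lambda|<1$. An isolated vertex only contributes
the factor $1+\lambda$, so we may assume $n\le2m$. Fix $\rho\in(0,1)$ with
$|\lambda|\le\rho$. In Theorem~\ref{thm:fptas} we then have $k=O(\log(m/\eps))$ and
$nk^2\Delta^k=(m/\eps)^{O(\log\Delta)}$.
\end{proof}

\section{SSM for edge ratios and the random cluster model}\label{sec:ssm}

We now display the edge activities as an argument. Fix fields $\vlambda$, an edge
$e$, and a number $t$ with $t\beta_e\ge1$. Let $\vbeta'$ be $\vbeta$ with $\beta_e$
replaced by $t\beta_e$, and define
\[
  P(\vbeta)=Z_G(\vbeta';\vlambda)/Z_G(\vbeta;\vlambda).
\]
The choice $t=1/\beta_e$ gives the edge-deletion ratio $Z_{G-e}/Z_G$. The distance
between two edges is the least distance in $G$ between their endpoints.

\begin{theorem}\label{thm:ssm}
Let $\rho\in(0,1)$, and suppose that $|\lambda_v|\le\rho$ for all $v$. Let
$\vbeta,\vgamma\in[1,\infty]^E$ satisfy $\beta_e=\gamma_e<\infty$ and differ only on
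edges at distance at least $D$ from $e$, where $D\ge0$ is an integer. Then $P$
extends continuously to infinite activities on $E\setminus\{e\}$, and
\[
  |P(\vbeta)-P(\vgamma)|\le\frac{32\,t}{(1-\rho)^3}\,\rho^{D+1}.
\]
\end{theorem}

This is the generalized edge-SSM theorem of~\cite{SS25} with explicit constants.
Deleting an edge is the same as giving it activity $1$, so their edge-deletion SSM
is the special case $t=1/\beta_e\le1$.

\subsection{Local dependence of coefficients}

\begin{lemma}\label{lem:ldc}
Let $\vbeta,\vgamma\in[1,\infty)^E$ differ only on edges whose endpoints are both at
distance at least $D$ from $v$. Then for every $x\in\C^V$, the series
$g(z)=R_{G,v}(\vbeta;zx)-R_{G,v}(\vgamma;zx)$ is divisible by $z^{D+1}$. If moreover
$|x_u|\le\rho$ for all $u$, where $\rho\in(0,1)$, then $|g(1)|\le2\rho^{D+1}$.
\end{lemma}

\begin{proof}
We induct on $D$. For $D=0$, both series vanish at $0$. For $D\ge1$, the activities
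of the edges at $v$ agree, so the two instances of~\eqref{eq:rec} have the same
$\beta_i$ and $x^{(i)}$. By induction the two versions of $R_i$ agree modulo $z^D$,
and the leading factor $z$ gives $z^{D+1}\mid g$.

For the second claim, Lemma~\ref{lem:bound} shows that $g$ is analytic with
$|g|\le2$ on $|z|<1/\rho$. The maximum principle applied to $g(z)/z^{D+1}$ gives
$|g(1)|\le2\rho^{D+1}$.
\end{proof}

\subsection{Edge-type SSM}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
Suppose first that all activities are finite, and let $e=uv$. Obtain $\vlambda_1$
from $\vlambda$ by setting the field of $u$ to $0$, and obtain $\vlambda_2$ by
setting the fields of both $u$ and $v$ to $0$. Two applications of~\eqref{eq:scale}
give
\[
  Z_G(\vlambda)=Z_G(\vlambda_2)\bigl(1+R_{G,u}(\vlambda)\bigr)
  \bigl(1+R_{G,v}(\vlambda_1)\bigr).
\]
In $Z_G(\vlambda_2)$ both ends of $e$ have spin $-$, so this factor is proportional
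to $\beta_e$. Thus
\[
  P(\vbeta)=t\,\frac{(1+r_1)(1+r_2)}{(1+r_3)(1+r_4)},
\]
where $r_1,r_2$ are the two vertex ratios above for $\vbeta'$, and $r_3,r_4$ are
those for $\vbeta$. By Lemma~\ref{lem:bound} all $r_j$ lie in the disk $|r|\le\rho$,
and the same holds for $\vgamma$. By Lemma~\ref{lem:ldc} each $r_j$ moves by at most
$2\rho^{D+1}$ when $\vbeta$ is replaced by $\vgamma$. On the convex set
$\{\max_j|r_j|\le\rho\}$, each of the four partial derivatives of the fraction has
modulus at most $4/(1-\rho)^3$. The bound follows.

For infinite activities, note that $W(\vbeta)=Z_G(\vbeta;\vlambda)/\prod_f\beta_f$
is a polynomial in the numbers $1/\beta_f$. By~\eqref{eq:tel} and
Lemma~\ref{lem:bound}, $|W|\ge(1-\rho)^{|V|}$. Hence
$P(\vbeta)=t\,W(\vbeta')/W(\vbeta)$ extends continuously. Now replace every infinite
entry of $\vbeta$ and $\vgamma$ by the same number $L$, and let $L\to\infty$.
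\end{proof}

\subsection{The random cluster model}

For $p\in[0,1]^E$ and $\vlambda\in[0,1)^V$, the random cluster model draws
$S\subseteq E$ with probability proportional to
\[
  w(S)=\prod_{f\in S}p_f\prod_{f\notin S}(1-p_f)
  \prod_{C}\Bigl(1+\prod_{v\in C}\lambda_v\Bigr),
\]
where $C$ ranges over the connected components of $(V,S)$. A \emph{boundary
condition} declares some edges present and some absent.

\begin{corollary}\label{cor:rc}
Let $\rho\in(0,1)$ and $\vlambda\in[0,\rho]^V$. Consider two boundary conditions of
positive probability that leave $e$ free and differ only on edges at distance at
least $D$ from $e$. The two conditional probabilities that $e\notin S$ differ by at
most $32\rho^{D+1}/(1-\rho)^3$.
\end{corollary}

\begin{proof}
If $p_e=1$, both probabilities are $0$, so assume $p_e<1$. Put $1/\beta_f=1-p_f$ for
every edge $f$. In $W(\vbeta)$, the edge $f=uv$ has weight
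$(1-p_f)+p_f\mathbf 1[\sigma_u=\sigma_v]$. Expanding the product over the edges and
summing over $\sigma$ gives the standard identity $W(\vbeta)=\sum_Sw(S)$
(see~\cite[Proposition~2.1]{FGW23}). Conditioning on $f$ being present or absent
amounts to setting $p_f=1$ or $p_f=0$, that is, $\beta_f=\infty$ or $\beta_f=1$.
After these changes, the probability that $e\notin S$ is
$t\,W(\vbeta')/W(\vbeta)=P(\vbeta)$ with $t=1-p_e=1/\beta_e\le1$. Apply
Theorem~\ref{thm:ssm}.
\end{proof}

\begin{thebibliography}{FGW23}

\bibitem[Bar16]{Bar16}
A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}.
Springer, 2016.

\bibitem[BG08]{BG08}
A.~Bandyopadhyay and D.~Gamarnik. Counting without sampling: Asymptotics of the
log-partition function for certain statistical physics models.
\emph{Random Structures \& Algorithms}, 33(4):452--479, 2008.

\bibitem[BR25]{BR25}
F.~Bencs and G.~Regts. Barvinok's interpolation method meets Weitz's correlation
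decay approach. arXiv:2507.03135, 2025.

\bibitem[Dun77]{Dun77}
F.~Dunlop. Zeros of partition functions via correlation inequalities.
\emph{Journal of Statistical Physics}, 17:215--228, 1977.

\bibitem[FGW23]{FGW23}
W.~Feng, H.~Guo, and J.~Wang. Swendsen--Wang dynamics for the ferromagnetic Ising
model with external fields. \emph{Information and Computation}, 294:105066, 2023.

\bibitem[HL72]{HL72}
O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems.
\emph{Communications in Mathematical Physics}, 25:190--232, 1972.

\bibitem[LSS19]{LSS19}
J.~Liu, A.~Sinclair, and P.~Srivastava. The Ising partition function: Zeros and
deterministic approximation. \emph{Journal of Statistical Physics},
174(2):287--315, 2019.

\bibitem[LY52]{LY52}
T.-D. Lee and C.-N. Yang. Statistical theory of equations of state and phase
transitions. II. Lattice gas and Ising model. \emph{Physical Review},
87(3):410--419, 1952.

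\bibitem[New74]{New74}
C.~M. Newman. Zeros of the partition function for generalized Ising systems.
\emph{Communications on Pure and Applied Mathematics}, 27:143--159, 1974.

\bibitem[PR17]{PR17}
V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for
partition functions and graph polynomials. \emph{SIAM Journal on Computing},
46(6):1893--1919, 2017.

\bibitem[Reg23]{Reg23}
G.~Regts. Absence of zeros implies strong spatial mixing.
\emph{Probability Theory and Related Fields}, 186:621--641, 2023.

\bibitem[Rue10]{Rue10}
D.~Ruelle. Characterization of Lee--Yang polynomials.
\emph{Annals of Mathematics}, 171:589--603, 2010. arXiv:0811.1327.

\bibitem[SS25]{SS25}
S.~Shao and K.~Shi. Zero-freeness is all you need: A Weitz-type FPTAS for the
entire Lee--Yang zero-free region. arXiv:2509.06623, 2025.

\bibitem[SY24]{SY24}
S.~Shao and X.~Ye. Strong spatial mixing for general 2-spin systems: A unified
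approach from zero-freeness. arXiv:2401.09317, 2024.

\bibitem[Wei06]{Wei06}
D.~Weitz. Counting independent sets up to the tree threshold. In
\emph{Proceedings of the 38th ACM Symposium on Theory of Computing},
pages 140--149, 2006.

\bibitem[YZ26]{YZ26}
Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
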